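\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\csch}{\operatorname{csch}}
\newcommand{\E}{\mathrm{e}}

\title{Maximally Superintegrable Potentials for\\ Separable Systems with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fordy and Huang added separable potentials to 3 dimensional conformally flat kinetic energies with isometries, obtaining systems with four independent integrals. Here we find all Hamiltonians of their separable type which have five. The conformal factor and the three potential functions are arbitrary analytic functions, and the integrals may have any degree in the momenta.

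The classification extends to every dimension, for Hamiltonians built by iterated warped products along a tree. Such a system is maximally superintegrable if and only if a one dimensional condition holds at both ends of each edge, and we solve this condition explicitly. In particular, we determine exactly which of the systems of Fordy and Huang have a fifth integral.
\end{abstract}

\section{Introduction}

In \cite{FH}, Fordy and Huang considered the conformally flat kinetic energies of \cite{FH0}, having isometry algebras of dimension 2 or 3. In coordinates adapted to one isometry, they added an invariant separable potential and required one further quadratic integral, deformed from a known integral of the free motion. This gave 18 Hamiltonians of Darboux--Koenigs type \cite{KKMW}, each with four independent integrals. The method does not tell us whether a fifth exists, nor which other conformal factors and potentials would be allowed by integrals of higher degree. Higher order integrals and higher dimensions are both raised in the conclusions of \cite{FH}.

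A fifth integral can certainly be of higher order, as in the extended Kepler problem of Verrier and Evans \cite{VE}, which lies outside the quadratic classification of \cite{Ev}. Kalnins, Kress and Miller \cite{KKM} constructed infinite families of maximally superintegrable systems in subgroup coordinates, by finding one additional integral for each consecutive pair of coordinates. Further families are given in \cite{CRS,CR}. These are all sufficient conditions. Necessary conditions are known under the assumption of spherical symmetry, from the extensions of Bertrand's theorem in \cite{Pe,BEHR}, and there is a large literature in 2 dimensions, including \cite{MS,Va,DMPS,Ma,MSW,GK,EWY}. We know of no earlier classification in dimension $n\geq 3$ in which both the separated functions and the degree of the integrals are unrestricted.

In this paper we give such a classification, for a class containing the separable Hamiltonians of \cite{FH} and \cite{KKM}. The main point is that the pairwise construction of \cite{KKM} misses nothing. If $2n-1$ independent integrals exist, they can be replaced by the $n$ separation constants, together with one integral for each edge of the underlying tree. This reduces the problem to one dimension, where it can be solved in all degrees. For the spaces of \cite{FH} we find that a 2 dimensional isometry algebra allows no maximally superintegrable separable potential, unless the curvature is constant. Each 3 dimensional algebra allows infinitely many families, which we list.

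Section \ref{sec:setting} gives our notation and Section \ref{sec:results} states the two general theorems, which are proved in Sections \ref{sec:1D} and \ref{sec:edges}. Section \ref{sec:3D} applies them to the isometry algebras of \cite{FH}, while Section \ref{sec:nD} is concerned with higher dimensions and more general metrics. Section \ref{sec:conc} contains some concluding remarks.

\section{Separable Hamiltonians on Warped Products}\label{sec:setting}

Take a tree with vertices $1,\dots,n$, rooted at $1$. For $e\geq 2$, the edge joining the vertex $e$ (its \emph{lower end}) to the parent of $e$ (its \emph{upper end}) is also labelled $e$. Define
\begin{equation}\label{H}
K_j=P_j^2+V_j(Q_j)+\sum_{c\ \text{child of}\ j}\rho_c(Q_j)\,K_c,\qquad H=K_1,
\end{equation}
where $V_j$ and $\rho_c\neq0$ are arbitrary analytic functions of one variable. The chains of \cite{KKM} correspond to paths. An overall factor $\chi(Q_1)$ in $H$ is removed by a change of the coordinate $Q_1$, so the separable Hamiltonians of \cite{FH} belong to the case $n=3$.

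We work locally and over $\C$, shrinking domains when necessary. An \emph{integral} is a function which commutes with $H$ and is polynomial in the momenta, with analytic coefficients. We call $H$ \emph{maximally superintegrable} if it has $2n-1$ functionally independent integrals. When $H$ is real we can take real and imaginary parts, so the real and complex notions agree.

The functions $u=(K_1,\dots,K_n)$ are in involution, and the separation equations are
\[
P_j^2=f_j(Q_j;u)=K_j-V_j-\sum_c\rho_cK_c .
\]
A vertex $j$ is \emph{cyclic} if $f_j$ does not depend on $Q_j$. The variables conjugate to $u$ are
\[
\tau_a=\sum_j\int\frac{\partial f_j}{\partial K_a}\,\frac{dQ_j}{2P_j},\qquad\text{so that}\qquad D_a=\{\,\cdot\,,K_a\}=\frac{\partial}{\partial\tau_a}.
\]
An integral is therefore a function of $u$ and $\tau=(\tau_2,\dots,\tau_n)$.

For an edge $e$, the constant $K=K_e$ appears in just two separation equations. At the lower end put $(Q_-,P_-)=(Q_e,P_e)$. At the upper end $j$ put $dQ_+=\sqrt{\rho_e}\,dQ_j$ and $P_+=P_j/\sqrt{\rho_e}$. The two equations become
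\begin{equation}\label{ends}
P_-^2=K-W_-(Q_-;t),\qquad P_+^2=-K-W_+(Q_+;t),
\end{equation}
where $W_\pm$ are affine in the remaining constants $t$. As $t$ varies, $W_\pm$ runs through an \emph{affine space} $\cW_e^{\pm}$ of functions of one variable.

\section{Description of the General Results}\label{sec:results}

Let $\cW=\{W(Q;t)\}$ be such an affine space, $f=K-W$ and $P=\sqrt f$. Primes denote $\partial/\partial Q$ at fixed $K$ and $t$. For $\sigma(K)=\sigma_1K+\sigma_0$, with constant coefficients, consider the system
\begin{equation}\label{AB}
A'=-\sigma B,\qquad fB'+\tfrac12f'B=A .
\end{equation}
The function $N=A^2+\sigma fB^2$ is independent of $Q$.

\begin{Def}
$\cW$ is \emph{of class $\sigma$} if, after multiplying $\sigma$ by the square of some positive integer, \eqref{AB} has a solution $(A,B)$ which is polynomial in $(K,t)$ and has $N\neq0$.
\end{Def}

If $\sigma=0$, then $BP/A$ is a primitive of $1/P$. If $\sigma\neq0$ and $s=\sqrt{-\sigma}$, then
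\begin{equation}\label{G}
G=A+sBP,\quad \bar G=A-sBP\qquad\text{satisfy}\qquad PG'=sG,\quad G\bar G=N .
\end{equation}
Taking powers of $G$, we see that the class is unchanged when $\sigma$ is multiplied by the square of a non-zero rational number.

\begin{theorem}\label{thm:A}
The Hamiltonian \eqref{H} is maximally superintegrable if and only if, for every edge $e$, there is a polynomial $\sigma_e$ of degree at most one such that $\cW_e^-$ is of class $\sigma_e(K)$ and $\cW_e^+$ is of class $\sigma_e(-K)$.
\end{theorem}

To list the classes we need three families of functions $\mu(Q)$, given implicitly by
\begin{subequations}
\begin{align}
Q&=p_0(\mu)+\sum_j\frac{1}{\sqrt{\mu-\kappa_j}}\;p_j\!\left(\frac1{\mu-\kappa_j}\right),\label{mu0}\\
\omega Q&=\text{const}+\sum_jn_j\sqrt{\mu-\kappa_j},\label{mu1}\\
\gamma\,\frac{dQ}{d\mu}&=\sum_j\frac{n_j}{\mu\sqrt{a_j\mu-1}} .\label{mu2}
\end{align}
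\end{subequations}
Here the sums are finite, the $p_j$ are polynomials, $\kappa_j,a_j\in\C$ and $n_j\in\mathbb Q$.

\begin{theorem}\label{thm:B}
$\cW$ is of class $\sigma$ if and only if, up to a translation of $Q$, it is contained in one of the spaces listed for $\sigma$ in Table \ref{tab:classes}.
\end{theorem}

\begin{table}[h]\centering
\caption{The spaces of class $\sigma$ ($\omega,\gamma\neq0$, and $k\neq0$ is rational)}\label{tab:classes}\vspace{2mm}
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c|c|l|}\hline
$\sigma$ & Row & Space\\ \hline\hline
$0$ & 0 & $\spn\{1,\mu\}$, with $\mu$ given by \eqref{mu0}\\ \hline
 & 1a & $\mu+\C$, with $\mu$ given by \eqref{mu1}\\
$\omega^2$ & 1b & $k^2\omega^2Q^2+\spn\{1,Q\}$\\
 & 1c & $k^2\omega^2Q^2+\spn\{1,Q^{-2}\}$\\ \hline
 & 2a & $K_0+\C\mu$, with $\mu$ given by \eqref{mu2}\\
$\gamma^2(K-K_0)$ & 2b & $K_0+\spn\{\sin^{-2}k\gamma Q,\ \cos k\gamma Q\,\sin^{-2}k\gamma Q\}$\\
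 & 2c & $K_0+\spn\{\E^{ik\gamma Q},\ \E^{2ik\gamma Q}\}$\\ \hline
\end{tabular}
\end{table}

\begin{rem}[Known entries]
Rows 1b, 1c, 2b and 2c are the familiar oscillator, P\"oschl--Teller and Morse potentials, which underlie the Darboux--Koenigs metrics $D_1$, $D_2$, $D_4$ and $D_3$. Functions of the types \eqref{mu0}--\eqref{mu2} occur in 2 dimensions, in the metrics of \cite{MS,Va} and the potentials of \cite{Ma,MSW,GK}. What we need here is that the table is complete, in all degrees and for any number of parameters $t$.
\end{rem}

\subsection{The Additional Integrals}

The condition of Theorem \ref{thm:A} is sufficient by the usual ladder construction, as in \cite{KKM,Ma}. Multiply $\sigma=\sigma_e(K_e)$ by a square, so that \eqref{AB} has solutions $(A_\pm,B_\pm)$ at both ends of $e$, with $-K_e$ in place of $K$ at the upper end. Define the polynomials
\[
F_e=A_+B_-P_--A_-B_+P_+,\qquad \tilde F_e=A_+A_-+\sigma B_+B_-P_+P_- .
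\]
With $d_\pm=P_\pm\,\partial/\partial Q_\pm$ we have $d_\pm\tau_e=\mp\frac12$, $d_\pm F_e=\mp\tilde F_e$ and $d_\pm\tilde F_e=\pm\sigma F_e$. Hence $F_e$ and $\tilde F_e$ depend only on $u$ and $\tau_e$, so are integrals, and
\[
\{F_e,K_e\}=2\tilde F_e,\qquad\{\tilde F_e,K_e\}=-2\sigma F_e,\qquad\tilde F_e^2+\sigma F_e^2=N_+N_- .
\]
Since $N_+N_-\neq0$, the last two relations give $\tilde F_e\neq0$. Thus $F_e$ really depends on $\tau_e$, and $K_1,\dots,K_n,F_2,\dots,F_n$ are independent.

\section{The One Dimensional Problem}\label{sec:1D}

In this section we prove Theorem \ref{thm:B}. We write $\Omega$ for the field of algebraic functions of the separation constants $u$, and $\cO$ for the analytic functions of $Q$. Only finitely many elements of $\Omega$ are used at any time, and we work near a point where they are all regular.

\begin{lemma}\label{lem:freq}
Let $P^2=f(Q;u)$ be affine in $u$, with one of the variables having coefficient $\pm1$, and suppose that $f$ depends on $Q$.
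\begin{enumerate}
\item[(i)] If $A,B\in\Omega\otimes\cO$ and $A+BP=0$, then $A=B=0$.
\item[(ii)] Let $I=\int_{Q_0}^Q\rho\,dQ/P$, where $\rho(Q)\neq0$. Call a non-zero $s\in\Omega$ a \emph{frequency} if $\E^{sI}$ is algebraic in $u$ for each $Q$. If a frequency exists, it is unique up to a rational factor, and $I$ is not algebraic in $u$ for generic $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For all $Q$, the functions $A$ and $B$ lie in one finite extension of $\C(u)$, which is branched over a fixed hypersurface. The function $P$ is branched over the hyperplane $f(Q;u)=0$, which moves with $Q$. Hence $B=0$, and so $A=0$.

(ii) If $sI$ were independent of $u$ for all $Q$, then $s\rho/P\in\cO$, contradicting (i). So for generic $Q$ the algebraic function $y=\E^{sI}$ is not constant. Its logarithm is then transcendental, and so is $I$. If $cs$ is another frequency, then $\tilde y=\exp(c\log y)$ is algebraic. Differentiating with respect to $u$ shows that $dc\,\log y$ is algebraic, so $c$ is constant. The residues of $d\tilde y/\tilde y=c\,dy/y$ show that $c$ is rational.
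\end{proof}

In particular, if $\cW$ contains a non-constant function, its class is \emph{unique} up to a rational square, and $N\neq0$ for every non-zero solution of \eqref{AB}.

\subsection{A Single Potential}

\begin{Prop}\label{prop:log}
A non-constant function $W$ is of class $\sigma\neq0$ if and only if
\begin{equation}\label{log}
\sigma(W)\frac{dQ}{dW}=n_0\sqrt{-\sigma_1}+\sum_{j\geq1}n_j\sqrt{\frac{\sigma(\kappa_j)}{W-\kappa_j}}\,,
\end{equation}
for finitely many distinct $\kappa_j$, with $\sigma(\kappa_j)\neq0$, and rational $n_j$.
\end{Prop}

\begin{proof}
Rescale $\sigma$ so that \eqref{AB} has a solution. With the notation \eqref{G}, put $\Psi=\log(G/\bar G)$ and $Y=sP$. Then
\[
\Psi_Q=\frac{2s}{P},\qquad\Psi_K=\frac{\eta}{Y},\qquad\eta=\frac{2(AB_K-A_KB)Y^2+AB\,(Y^2)_K}{N(K)} .
\]
Thus $\eta$ is rational in $K$, with poles among the roots of $N$, which do not depend on $Q$.

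Fix a generic $Q$. On the conic $Y^2=-\sigma(K)(K-W)$, the form $\eta\,dK/Y$ is the logarithmic differential of a rational function, so has simple poles with integer residues. The form $dK/Y$ is regular and non-zero at all finite points. A pole of $\eta$ at a root of $\sigma$ would therefore give a multiple pole, so does not occur. At any other root $\kappa_j$ of $N$, $\eta$ has at most a simple pole, with residue an integer multiple of $Y(\kappa_j)$. At infinity, $dK/Y$ has simple poles with residues $\pm1/\sqrt{-\sigma_1}$ if $\sigma_1\neq0$, and a double pole if $\sigma_1=0$. In both cases
\[
\eta=m_0\sqrt{-\sigma_1}+\sum_j\frac{m_j\sqrt{\sigma(\kappa_j)(W-\kappa_j)}}{K-\kappa_j},
\]
with integers $m_j$, which are locally constant in $Q$. The condition $\Psi_{QK}=\Psi_{KQ}$ reads
\[
\sigma(K)-\sigma_1P^2=\eta'P^2+\tfrac12\eta W' .
\]
Setting $K=W$ gives \eqref{log}, with $n_j=m_j/2$.

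Conversely, put $s_j=\sqrt{-\sigma(\kappa_j)}$ and $w_j=\sqrt{\kappa_j-W}$ for $j\geq1$, together with $s_0=\sqrt{-\sigma_1}$ and $w_0=1$. Choose the signs so that the right side of \eqref{log} is $\sum n_js_j/w_j$, with $n_j\geq0$. Direct differentiation gives
\[
\frac{\partial\log L_j}{\partial W}=\frac{s}{2P}\,\frac{s_j}{w_j\,\sigma(W)},\qquad\text{where}\qquad L_j=\frac{sw_j+s_jP}{\sqrt{\sigma(W)}} .
\]
If $m$ is a common denominator of the $n_j$, then $G=\prod_jL_j^{2mn_j}$ satisfies $PG'=msG$. Each $L_j^2$ is a polynomial in $K$ and $sP$, so $G=A+msBP$, with $A,B$ polynomial in $K$. This pair solves \eqref{AB} for $m^2\sigma$.
\end{proof}

For $\sigma=\omega^2$, formula \eqref{log} is \eqref{mu1}. For $\sigma=\gamma^2K$ it is \eqref{mu2}, with $a_j=1/\kappa_j$ and $a_0=0$.

\begin{Prop}\label{prop:exact}
A non-constant function $W$ is of class $0$ if and only if $\mu=W$ satisfies \eqref{mu0}.
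\end{Prop}

\begin{proof}
Use $W$ as the independent variable. We need a function $I=bP$, with $b$ rational in $K$ and having fixed poles, such that $I_W=Q_W/P$. This condition is linear in the pair $(Q,I)$. Two families of solutions are
\[
\frac{\partial^l}{\partial\kappa^l}\left(\frac1{\sqrt{\kappa-W}},\ \frac{P}{(K-\kappa)\sqrt{\kappa-W}}\right)\quad\text{and}\quad
\left(\frac{W^{l+1}}{l+1},\ -2\int_0^P(K-x^2)^l\,dx\right),
\]
for $l\geq0$. This proves sufficiency.

In the first family, $b$ vanishes at infinity and its only pole is at $K=\kappa$, of order $l+1$. In the second, $b$ is a polynomial of degree $l$. Now take any solution. Since $I_W$ is regular at each pole $\kappa$ of $b$, the leading coefficient of $I$ there is independent of $W$. Since $I_W=O(K^{-1/2})$, the same holds at infinity, unless $b$ vanishes there. Subtracting constant multiples of the above solutions, we can therefore remove the poles and the polynomial part of $b$, one order at a time. We are left with $b=0$, for which $Q$ is constant.
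\end{proof}

\subsection{Families of Potentials}

Let $d$ be the dimension of the space spanned by $\cW$ and the constants.

\subsubsection{The Case $d=1$}

Here $f$ is independent of $Q$, and $(A,B)=(f,Q)$ shows that $\cW$ is of class $0$. If $\sigma\neq0$, then \eqref{AB} gives $B''=-(\sigma/f)B$, with $B\neq0$. As $(K,t)$ varies, $B$ stays in a finite dimensional space of functions of $Q$, so the eigenvalue $\sigma/f$ is a constant $\gamma^2$. Hence $\cW=\{K_0\}$ and $\sigma=\gamma^2(K-K_0)$. Conversely, $(A,B)=(\gamma f\cos\gamma Q,\ \sin\gamma Q)$ is then a solution, for any $\gamma\neq0$. These cases are contained in rows 0 and 2a.

\subsubsection{The Case $d=2$}

Here $W=c(t)+b(t)\mu(Q)$, with $b\not\equiv0$. If $\cW$ is of class $\sigma$, fix a generic $t$ and substitute $K\mapsto bK+c$, $A\mapsto bA$ in \eqref{AB}. This shows that $\mu$ is of class $\sigma_1K+\sigma(c)/b$. If $\sigma=0$ we obtain row 0.

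Otherwise, uniqueness says that these polynomials, for different $t$, have rational ratios. If $\sigma_1=0$, then $b$ is constant, giving row 1a. If $\sigma=\gamma^2(K-K_0)$, then $c=K_0+c_0b$ for a constant $c_0$. Thus $W=K_0+b(\mu+c_0)$, with $\mu+c_0$ of class $\gamma^2K$, giving row 2a. The converse follows by reversing the substitution and clearing denominators.

\subsubsection{The Case $d\geq3$}

We use the small oscillation argument of Bertrand, which was applied to curved spaces in \cite{Pe}. The functions $W'(\,\cdot\,;t)$ are not all proportional. Hence, for generic $Q$, the equation $W'(Q;t)=0$ defines a hyperplane $\Pi_Q$ in the space of $t$, this hyperplane moves with $Q$, and $W''(Q;t)$ does not vanish identically on it.

Suppose that $\cW$ is of class $\sigma$. Choose a generic $Q_*$ and a generic $t\in\Pi_{Q_*}$. Then $N$ is a non-zero polynomial in $K$, so $W=W(\,\cdot\,;t)$ is of class $\sigma$, and it has a non-degenerate critical point at $Q_*$. Write
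\[
W=W_*+\xi^2,\qquad Q=Q_*+q_1\xi+q_2\xi^2+q_3\xi^3+\cdots,\qquad q_1\neq0 .
\]
The right side of \eqref{mu0} is either unbounded or even in $\xi$, so $\sigma\neq0$.

Put $\sigma_*=\sigma(W_*)$. The part of the right side of \eqref{log} which is odd in $\xi$ is exactly $\nu\sqrt{\sigma_*}/\xi$, with $\nu$ rational (possibly zero). Comparing coefficients of $\xi^{-1}$ and $\xi$, we find
\begin{equation}\label{Bert}
\sigma_*q_1=2\nu\sqrt{\sigma_*},\qquad\sigma_1q_1+3\sigma_*q_3=0 .
\end{equation}
The second equation shows that $\sigma_*\neq0$. The first then gives $W''(Q_*)=2/q_1^2=\sigma_*/(2\nu^2)$. By continuity, $\nu^2$ is locally constant in $(Q_*,t)$, so we can rescale $\sigma$ to make $W''(Q_*)=2\sigma_*$. The function $W''-2\sigma(W)$ is affine in $t$ and vanishes on $\Pi_Q$. Hence there is a function $h(Q)$, \emph{independent of $t$}, such that
\begin{equation}\label{hW}
W''-2\sigma(W)=hW' .
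\end{equation}

Let $b_l$ be the Taylor coefficients of $W$ at $Q_*$. From \eqref{hW},
\[
b_2=\sigma_*,\qquad b_3=\tfrac13h\,b_2,\qquad b_4=\tfrac1{12}(h^2+2h'+2\sigma_1)\,b_2,
\]
while inversion of the series gives
\[
\frac{q_3}{q_1}=\frac1{3b_2}\left(\frac{15\,b_3^2}{8\,b_2^2}-\frac{3\,b_4}{2\,b_2}\right).
\]
The second of equations \eqref{Bert} now becomes $3h'=h^2+9\sigma_1$. Putting $h=-3y'/y$, we arrive at
\begin{equation}\label{yW}
y''+\sigma_1y=0,\qquad W''+3\,\frac{y'}{y}\,W'=2\sigma(W) .
\end{equation}
Up to translation and scaling, $y$ is $1$ or $Q$ when $\sigma_1=0$, and $\sin\gamma Q$ or $\E^{\pm i\gamma Q}$ when $\sigma_1=\gamma^2\neq0$. The corresponding solutions $W$ form rows 1b, 1c, 2b and 2c. Conversely, \eqref{yW} implies that $B=y$, $A=fy'-\frac12W'y$ solves \eqref{AB}. This completes the proof of Theorem \ref{thm:B}.

\section{Reduction to a Single Edge}\label{sec:edges}

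We now prove that the condition of Theorem \ref{thm:A} is necessary.

\subsection{The Form of an Arbitrary Integral}

A linear integral acts on the finite dimensional space of integrals of given degree, a fact exploited in \cite{MS}. Bracketing with $K_e$ raises the degree, so a different argument is needed. We use the classical result that, on a connected domain with a non-degenerate metric, the Killing tensors of given rank form a finite dimensional space \cite{Th,Wo}.

\begin{lemma}\label{lem:finite}
For each integral $F$ and each edge $e$, there is a monic polynomial in $D_e$, with coefficients in $\C[K_e]$, which annihilates $F$.
\end{lemma}

\begin{proof}
Let $z$ denote the canonical variables of the vertex $e$ and its descendants, and $(q,p)$ the remaining ones. Then
\[
H=T(q,p)+V(q)+\rho(q)K_e(z),
\]
where $T$ is a non-degenerate kinetic energy and $\rho\neq0$. Let $F^{(l)}$ be the part of $F$ of degree $l$ in $p$. With brackets taken in $(q,p)$ only, the condition for an integral is
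\[
\{F^{(l)},T\}=-\rho\,D_eF^{(l+1)}-\{F^{(l+2)},V+\rho K_e\} .
\]
Suppose that $F^{(l+1)}$ and $F^{(l+2)}$ are finite sums of products $a(q,p)\,c(z)$, as is the case for large $l$. As $z$ varies, the right side then stays in a finite dimensional space of functions of $(q,p)$. The kernel of $\{\,\cdot\,,T\}$ in degree $l$ consists of Killing tensors, so $F^{(l)}$ also stays in a finite dimensional space. By downward induction, $F=\sum_{i=1}^ma_i(q,p)\,c_i(z)$, with linearly independent $a_i$, and
\[
\rho\sum_ia_i\,D_ec_i=-\sum_i\bigl(\{a_i,T+V\}+K_e\{a_i,\rho\}\bigr)c_i .
\]
Evaluate this at $m$ points $(q,p)$ for which the matrix of values of the $a_i$ is invertible. We obtain $D_ec=(M_0+K_eM_1)c$, with constant matrices $M_0,M_1$. Since $D_eK_e=0$, the Cayley--Hamilton theorem gives the result.
\end{proof}

Consequently, every integral is a finite sum
\begin{equation}\label{exppoly}
F=\sum_s\E^{s\cdot\tau}\,\Pi_s(u;\tau),
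\end{equation}
where $\Pi_s$ is polynomial in $\tau$ and each $s_e$ is integral over $\C[K_e]$. In particular, $s_e$ is an algebraic function of $K_e$ \emph{alone}.

Let $\cR$ consist of the finite $\Omega$-linear combinations of polynomials in the momenta. This ring is closed under the Poisson bracket, and a function of $u$ which lies in $\cR$ belongs to $\Omega$. We define two subsets of $\Omega^{n-1}$:
\begin{align*}
\Lambda&=\{s:\ \text{each $s_e$ is integral over $\C[K_e]$, and } c(u)\,\E^{s\cdot\tau}\in\cR\text{ for some }c\neq0\},\\
\cU&=\{v:\ v\cdot\tau+c(u)\in\cR\text{ for some }c\}.
\end{align*}

Membership can be tested one vertex at a time. Put $\psi_j(s)=\frac12\sum_es_e\,\partial f_j/\partial K_e$, so that $\partial(s\cdot\tau)/\partial Q_j=\psi_j(s)/P_j$. Freezing all coordinates but $Q_j$ turns an element of $\cR$ into one of the form $A+BP_j$, with $A,B\in\Omega\otimes\cO$. Conversely, such functions for different vertices can be multiplied or added. By Lemma \ref{lem:freq}(i), we have the following.
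\begin{itemize}
\item $c\,\E^{s\cdot\tau}\in\cR$ for some $c\neq0$ if and only if, at each non-cyclic vertex,
\begin{equation}\label{vlog}
A'=\psi_j(s)B,\qquad f_jB'+\tfrac12f_j'B=\psi_j(s)A
\end{equation}
has a non-zero solution and, at each cyclic vertex, $\psi_j(s)^2/f_j$ is constant. (At a cyclic vertex, the functions $\exp(Q_j\psi_j/P_j)$ must span a finite dimensional space as $u$ varies.)
\item $v\in\cU$ if and only if, at each vertex,
\begin{equation}\label{vexact}
f_jB'+\tfrac12f_j'B=\psi_j(v)
\end{equation}
has a solution. At a cyclic vertex it always does.
\end{itemize}
These conditions are invariant under change of sign and under $\operatorname{Gal}(\Omega/\C(u))$. Hence $\Lambda$ is an additive group, $\cU$ is a vector space over $\Omega$, and both are Galois invariant. Since $-s\in\Lambda$ whenever $s\in\Lambda$, the corresponding elements $c\,\E^{s\cdot\tau}$ are invertible in $\cR$.

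\begin{lemma}\label{lem:span}
If $H$ is maximally superintegrable, then $\Lambda\cup\cU$ spans $\Omega^{n-1}$.
\end{lemma}

\begin{proof}
Each term of \eqref{exppoly} is obtained from $F$ by applying a polynomial in the $D_e$, with coefficients in $\Omega$, so lies in $\cR$. Applying suitable powers of the $D_e-s_e$ to a non-zero term leaves $c(u)\E^{s\cdot\tau}$, with $c\neq0$. Hence $s\in\Lambda$ and $\Pi=\Pi_s/c\in\cR$.

Choose a basis $v^i$ of $\cU$, with $x_i=v^i\cdot\tau+c_i\in\cR$, and complete the $x_i$ to coordinates in $\tau$-space by linear forms $y_i$, with coefficients in $\Omega$. Differentiation with respect to these coordinates preserves $\cR$. A polynomial in $x$ which lies in $\cR$ has coefficients in $\Omega$: the top coefficients are found by differentiating, and the top terms can then be subtracted.

Suppose that $\Pi$ depends on $y$. Then some derivative of $\Pi$ has the form $\sum a_i(u)y_i+b(u;x)$, with the $a_i$ not all zero. Both $a_i$ and $\partial b/\partial x_i$ lie in $\cR$, so $a_i\in\Omega$ and $b(u;x)-b(u;0)\in\Omega[x]\subset\cR$. Thus $\sum a_iy_i+b(u;0)\in\cR$, contradicting the choice of the $y_i$. Hence $\Pi$ depends only on $u$ and $x$.

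If a non-zero vector $w$ annihilates $\Lambda\cup\cU$, it follows that $\sum_ew_eD_e$ kills every integral. So does $D_1$, which leaves at most $2n-2$ independent integrals.
\end{proof}

\subsection{Removing Edges}

Let $\delta_e$ denote the coordinate vectors of $\Omega^{n-1}$. Call a set $S$ of edges \emph{full} if the vectors of $\Lambda\cup\cU$ which are supported in $S$ span $\Omega^S$.

\begin{lemma}\label{lem:peel}
Let $S$ be full, and let $a\in S$ have an end $j$ which meets no other edge of $S$. Then $S\setminus\{a\}$ is full.
\end{lemma}

\begin{proof}
Consider the vectors supported in $S$, for which $\psi_j(s)=\frac12s_a\,\partial f_j/\partial K_a$. If all those in $\Lambda$ have $s_a=0$, then one of those in $\cU$ has $v_a\neq0$, and we use it to eliminate this component from the others. So suppose that one of them, $s\in\Lambda$, has $s_a\neq0$.

\emph{The vertex $j$ is not cyclic.} By Lemma \ref{lem:freq}(ii), the vectors in $\cU$ have $v_a=0$, while the $a$-components of those in $\Lambda$ are rational multiples of $s_a$. We eliminate these components by integer combinations with $s$.

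\emph{The vertex $j$ is cyclic.} Now $s_a^2$ is a constant multiple of $f_j$, so $f_j$ depends on $K_a$ alone. The $a$-components of the vectors in $\Lambda$ are therefore constant multiples of one function $\sqrt{K_a-K_0}$. Let $g$ be an element of the Galois group which changes the sign of this root and fixes all algebraic functions of the other variables. For $\tilde s\in\Lambda$ supported in $S$, the vector $\tilde s+g\tilde s\in\Lambda$ is twice the projection of $\tilde s$ along $\delta_a$. Also $s-gs=\zeta\delta_a\in\Lambda$, where $\zeta=2s_a$.

It remains to show that the same projection preserves $\cU$. This is clear if $\delta_a\in\cU$. Otherwise, $\cU$ has a basis in reduced echelon form for which $a$ is not a pivot. This basis is determined by the set of pivots, so by Galois invariance its entries are rational in $u$. Let $v$ be one of its members, and take $x=v\cdot\tau+c$ and $G=\tilde c\,\E^{\zeta\tau_a}$ in $\cR$. Then
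\[
\frac{\{x,G\}}{G}=\left(v_a\frac{d\zeta}{dK_a}\,\delta_a-\zeta\frac{\partial v}{\partial K_a}\right)\cdot\tau+(\text{a function of }u)
\]
lies in $\cR$. The vector in brackets thus belongs to $\cU$. Its pivot entries vanish, so it is zero. Its $a$-component tells us that $v_a/\zeta$ is independent of $K_a$. Since $v_a$ is rational and $\zeta$ is a multiple of $\sqrt{K_a-K_0}$, we must have $v_a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $H$ be maximally superintegrable and fix an edge $e$. By Lemma \ref{lem:span}, the set of all edges is full. Any set of two or more edges of a tree contains at least two to which Lemma \ref{lem:peel} applies, so we can remove edges until only $e$ remains. Hence either $\delta_e\in\cU$, or $s\delta_e\in\Lambda$ for some non-zero function $s(K_e)$. We use the coordinates \eqref{ends} at the two ends, so that $\psi_j(\delta_e)=\pm\frac12$.

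In the first case, expand the solution of \eqref{vexact} in a basis of $\Omega$ over $\C(u)$ which contains $1$. The coefficient of $1$ is a solution which is rational in $u$. Clearing denominators, we see that both ends are of class $0$.

In the second case, the upper end $j$ is not cyclic, since $f_j$ involves $K_j$ and $s$ does not. By Lemma \ref{lem:freq}(ii), each Galois conjugate of $s$ is a rational multiple of $s$. The multiplier is also a root of unity, so is $\pm1$. Thus $s^2$ is rational and integral over $\C[K_e]$, and $\sigma=-s^2/4$ is a polynomial in $K_e$.

At a non-cyclic end, the substitution $B\mapsto\psi_jB$ turns \eqref{vlog} into \eqref{AB}. This linear system has coefficients rational in $u$, so expansion in a basis again gives a non-zero polynomial solution, for which $B\neq0$ and $N\neq0$. Comparing degrees in $K_e$,
\[
\deg\sigma+\deg B\leq\deg A\leq\deg B+1,
\]
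so $\deg\sigma\leq1$. If the lower end is cyclic, then $\sigma/f_e$ is constant, which is the case $d=1$ of Section \ref{sec:1D}. The two ends therefore have the required classes. \qed

\section{Systems on 3 Dimensional Conformally Flat Spaces}\label{sec:3D}

Let $(x,y,z)$ be Cartesian coordinates, with cylindrical coordinates $(\ell,\varphi,z)$ and spherical coordinates $(r,\theta,\varphi)$ about the $z$ axis. The separable Hamiltonians of \cite[Section 3.1]{FH}, with all their functions left arbitrary, can be written
\begin{equation}\label{H3}
H=\frac{p_x^2+p_y^2+p_z^2+V}{\lambda},
\end{equation}
where $V-E\lambda$ takes one of the forms
\[
X(x)+Y(y)+Z(z),\qquad Z(z)+R(\ell)+\frac{\Phi(\varphi)}{\ell^2},\qquad\frac1{r^2}\left(R(\log r)+\Theta(\theta)+\frac{\Phi(\varphi)}{\sin^2\theta}\right).
\]
Exactly one of the three functions depends on the energy $E$, as shown in Table \ref{tab:alg}, where the algebras are named as in \cite{FH}. The class of this function means the class of the affine line which it traces as $E$ varies. We do not require $V$ to be invariant under any isometry.

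\begin{table}[h]\centering
\caption{The separable Hamiltonians for each isometry algebra}\label{tab:alg}\vspace{2mm}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|l|c|}\hline
Algebra & Coordinates & Function containing $E$\\ \hline\hline
$\langle e_1,h_4\rangle$ & cylindrical & $R$\\
$\langle h_1,h_2\rangle$ & spherical & $\Theta$\\ \hline
$\langle e_1,h_1,f_1\rangle$ & cylindrical or spherical & $\Phi$\\
$\langle e_1,e_2,h_2\rangle$ & Cartesian or cylindrical & $Z$\\
$\langle h_2,h_3,h_4\rangle$ & spherical & $R$\\ \hline
\end{tabular}
\end{table}

The decomposition of $V$ is not unique, since constants can be moved from one function to another. For example, a term $a/\ell^2$ in $R$ is the same as a constant $a$ in $\Phi$.

\begin{theorem}\label{thm:C}
The Hamiltonian \eqref{H3} is maximally superintegrable if and only if, after such transfers, the following holds.
\begin{itemize}
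\item Cartesian case: $X$, $Y$ and $Z$ are all of class $\omega^2$.
\item Cylindrical case: $R=\omega^2\ell^2+c$, $Z$ is of class $\omega^2$ and $\Phi$ is of class $K$.
\item Spherical case: $\Theta=b/\cos^2\theta$, $R$ is of class $-K$ and $\Phi$ is of class $K$.
\end{itemize}
Here $\omega$ is independent of $E$ and may be zero, while $c$ and $b$ depend on $E$ only when $R$ and $\Theta$, respectively, do.
\end{theorem}

\begin{proof}
The tree is a path with three vertices, rooted at the one containing $E$. The condition of Theorem \ref{thm:A} is symmetric in the two ends of an edge, so the position of the root does not matter. We call a difference of two elements of $\cW$ a \emph{direction}. In Table \ref{tab:classes}, all functions in rows 0 and 1a--1c are algebraic in $Q$, while rows 2a--2c have no non-zero constant direction.

\emph{Cartesian case.} We have $p_x^2=K-X$, $p_y^2=M-Y$ and $p_z^2=-K-M-Z$. Both edges see the family $Z+\C$ at the middle vertex. Its class must be a constant, and is then the class of $Z$. This is unique up to a rational square, and is $0$ if $Z$ does not depend on $z$.

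\emph{Cylindrical case.} We have
\[
p_z^2=K-Z,\qquad p_\ell^2=-K-R-\frac{M}{\ell^2},\qquad p_\varphi^2=M-\Phi .
\]
For the edge $K$, the middle vertex has the direction $\ell^{-2}$. This function is of class $0$, which excludes row 2a by uniqueness. By inspection, only rows 0 and 1c remain. Thus $R=\omega^2\ell^2+c+a/\ell^2$, with $\omega$ independent of $E$, and the class is $\omega^2$.

For the edge $M$, the coordinate is $Q=\log\ell$ and $W=(K+c)\E^{2Q}+\omega^2\E^{4Q}+a$. The direction $\E^{2Q}$ is transcendental, so there can be no constant direction. Hence $a$ is independent of $E$ and can be moved to $\Phi$. The family then lies in row 2c, with class $-K$.

\emph{Spherical case.} We have
\[
r^2p_r^2=-K-R,\qquad p_\theta^2=K-\Theta-\frac{M}{\sin^2\theta},\qquad p_\varphi^2=M-\Phi .
\]
For the edge $K$, the direction $\sin^{-2}\theta$ is transcendental and has poles, so we are in row 2a or 2b. Comparing poles, the only spans in row 2b which contain it are
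\begin{equation}\label{two}
\spn\{\sin^{-2}\theta,\ \cos\theta\,\sin^{-2}\theta\}\qquad\text{and}\qquad\spn\{\sin^{-2}\theta,\ \cos^{-2}\theta\}.
\end{equation}
Hence $\Theta=K_0+a\sin^{-2}\theta+b\,g(\theta)$, where $K_0$ is independent of $E$ and $g$ is the second function in one of these spans.

For the edge $M$, the coordinate is given by $\sin\theta=\sech Q$, $\cos\theta=-\tanh Q$. The two choices of $g$ give
\[
W=(K_0-K)\sech^2Q+a-b\tanh Q\qquad\text{or}\qquad W=(K_0-K)\sech^2Q+a+b\csch^2Q .
\]
Apply the previous argument, with $iQ+\pi/2$ in place of $\theta$. Up to a fixed constant, $W$ must lie in $\spn\{\sech^2Q,\ \sinh Q\sech^2Q\}$ or in $\spn\{\sech^2Q,\ \csch^2Q\}$. Thus $a$ is independent of $E$, and $b=0$ for the first choice of $g$. After moving $K_0$ to $R$ and $a$ to $\Phi$, the middle vertex lies in row 2b for both edges, with classes $K$ and $-K$ respectively.

In each case, Theorem \ref{thm:A} now gives the stated classes at the outer vertices, and shows that the conditions are sufficient.
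\end{proof}

\subsection{Systems with a 2 Dimensional Isometry Algebra}

For $\langle e_1,h_4\rangle$, the energy can enter only through $c$, so $\lambda$ is constant. For $\langle h_1,h_2\rangle$, it can enter only through $b$, so $\lambda$ is a multiple of $z^{-2}$. These are the flat and hyperbolic metrics.

\begin{cor}
If the metric of type $\langle e_1,h_4\rangle$ or $\langle h_1,h_2\rangle$ does not have constant curvature, no potential of the form in Table \ref{tab:alg} is maximally superintegrable. In particular, on such metrics the eight systems of \cite[Sections 4 and 5]{FH} have no fifth integral, of any degree.
\end{cor}

\subsection{Systems with a 3 Dimensional Isometry Algebra}

For the other ten systems of \cite{FH}, we read off the three functions and apply Theorem \ref{thm:C}. Note that a constant function is always of class $0$, is never of class $\omega^2\neq0$, and is of class $\pm K$ only when it vanishes.

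\begin{cor}
The systems of \cite[Sections 6--8]{FH} have a fifth independent integral if and only if the condition in Table \ref{tab:FH} holds.
\end{cor}

\begin{table}[h]\centering
\caption{The fifth integral for the systems of \cite{FH}, with $(\alpha,\beta)\neq(0,0)$}\label{tab:FH}\vspace{2mm}
{\small\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|c|}\hline
Section of \cite{FH} & $\lambda$ & $V$ & Condition\\ \hline\hline
6.1.1 & $\frac{\alpha}{y^2}+\frac{\beta}{x^2}$ & $\frac{c_1}{4r^2}+\frac{c_2}{4}\bigl(\frac1{x^2}+\frac1{y^2}\bigr)+\frac{c_3}{z^2}$ & $c_1=0$\\
6.1.2 & $\frac{\alpha\ell+\beta y}{x^2\ell}$ & $\frac{c_1}{4r^2}+\frac{c_2z}{2\ell r^2}+\frac{c_3}{x^2}$ & $c_1=c_2=0$\\
6.2.1 & $\frac{\alpha}{y^2}+\frac{\beta}{x^2}$ & $c_1+\frac{c_2}{y^2}+c_3\ell^2$ & $c_3=0$\\
6.2.2 & $\frac{\alpha\ell+\beta y}{x^2\ell}$ & $c_1+\frac{c_2}{x^2}+\frac{c_3}{\ell}$ & $c_3=0$\\ \hline
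7.1.1 & $\alpha z+\beta$ & $\frac{c_1}{4\ell^2}+c_2(\ell^2+4z^2)+c_3$ & $c_1=0$\\
7.1.2 & $\alpha+\frac{\beta}{z^2}$ & $\frac{c_1}{4\ell^2}+c_2r^2+c_3$ & $c_1=0$\\
7.2.1 & $\alpha z+\beta$ & $c_1+c_2(y^2+z^2)+2c_3y$ & $c_2=0$\\
7.2.2 & $\alpha+\frac{\beta}{z^2}$ & $c_1+c_2(4y^2+z^2)+c_3y$ & $c_2=0$\\ \hline
8.1.1 & $\alpha+\frac{\beta}{r}$ & $\frac{c_1}{16\ell^2}+\frac{c_2z}{r\ell^2}+\frac{c_3}{r}$ & $c_1=c_2=0$\\
8.1.2 & $\alpha r^2+\beta$ & $\frac{c_1+4c_2}{16\ell^2}+\frac{c_2}{4z^2}+c_3$ & $c_1+4c_2=0$\\ \hline
\end{tabular}}
\end{table}

Theorem \ref{thm:C} also contains many systems outside the Darboux--Koenigs families, since the function containing $E$ can come from row 0 or row 2a.

\begin{ex}[The algebra $\langle e_1,e_2,h_2\rangle$]
The function $\mu=z^{-2/3}$ satisfies \eqref{mu0}. Hence
\[
H=z^{2/3}\left(p_z^2+K+c\right),\qquad K=p_\ell^2+\frac{p_\varphi^2+\Phi(\varphi)}{\ell^2},
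\]
is maximally superintegrable if and only if $\Phi$ is of class $K$, for instance $\Phi=(a+b\cos k\varphi)/\sin^2k\varphi$, with $k$ rational. The edge joining $z$ and $\ell$ gives the quintic integral
\[
F=(K+c)^2\,\ell p_\ell+K\left((K+c)z+2Hz^{1/3}\right)p_z .
\]
\end{ex}

\section{Higher Dimensions and More General Metrics}\label{sec:nD}

Take hyperspherical coordinates $(r,\theta_1,\dots,\theta_{n-2},\varphi)$, for $n\geq3$, in which $x_1=r\cos\theta_1$, $x_2=r\sin\theta_1\cos\theta_2$, and so on, with $\varphi$ the polar angle in the $(x_{n-1},x_n)$ plane.

\begin{cor}
Let $H=(p_1^2+\dots+p_n^2+V)/\lambda(r)$ separate in these coordinates. Then $H$ is maximally superintegrable if and only if
\[
V=V_0(r)+\sum_{j=1}^{n-2}\frac{b_j}{x_j^2}+\frac{\Phi(\varphi)}{x_{n-1}^2+x_n^2},
\]
where $\Phi$ is of class $K$ and $r^2(V_0-E\lambda)$, as a function of $\log r$, is of class $-K$.
\end{cor}

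\begin{proof}
The argument for the vertex $\theta$ in Theorem \ref{thm:C} applies to each $\theta_j$. Its potential must therefore be $c_j+a_j\sin^{-2}\theta_j+b_j\cos^{-2}\theta_j$. Move $c_1$ to the radial potential and each $a_j$ to the potential of the next vertex. The edge joining $\theta_j$ to $\theta_{j+1}$ then has class $-K$ at its upper end and $K-c_{j+1}$ at its lower end, so $c_{j+1}=0$. The two outer edges give the conditions on $V_0$ and $\Phi$.
\end{proof}

When the functions $\rho_c$ are not prescribed, the algebraic families can also occur at an \emph{inner} vertex.

\begin{ex}[An algebraic inner vertex]
Let $\mu(Q_2)$ satisfy \eqref{mu2}, with $\gamma=1$ and $a_j=k_j^2$ for non-zero rational numbers $k_j$, and put
\[
H=p_r^2+\omega^2r^2+\frac{P_2^2+\mu(Q_2)P_3^2}{r^2} .
\]
On the first edge, the root lies in row 2c, with class $-K$, and $\C\mu$ is of class $K$. On the second, the upper family is $\C\nu$, where $\nu=1/\mu$, in the coordinate $dQ_+=\sqrt\mu\,dQ_2$. We find
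\[
\frac{dQ_+}{d\nu}=-\sum_j\frac{n_j/k_j}{\nu\sqrt{1-\nu/k_j^2}},
\]
which is \eqref{mu2} with $\gamma=i$. This family is thus of class $-K$, while the zero potential at the lower end is of class $K$. Hence $H$ is maximally superintegrable, for any number of terms in the sum. The choice $\mu=\sin^{-2}Q_2$ gives the isotropic oscillator.
\end{ex}

\section{Conclusions}\label{sec:conc}

We have classified the maximally superintegrable Hamiltonians of the form \eqref{H}, in every dimension and with no bound on the degree of the integrals. For the separable Hamiltonians of \cite{FH}, the answer is given by the three cases of Theorem \ref{thm:C}. The Darboux--Koenigs families have a simple explanation in this setting: they are the only one dimensional families which span at least three dimensions, together with the constants.

Our results are local and classical, and assume analytic coefficients. They concern the maximal number of integrals. When some edges fail the condition of Theorem \ref{thm:A}, there may be integrals involving several of the $\tau_e$ at once, and we have not listed these. We have also kept separability throughout, so the question in \cite{FH} about potentials which do not separate is not answered here.

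\end{document}
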